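# Sharp moment thresholds for Fourier analytic criteria for tiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lev constructed a set $\Lambda\subset\mathbb R$ and two integrable functions with the same Fourier zeros, only one of which tiles with $\Lambda$. We show that the two functions can be positive mirror images of each other, with finite moments of every order less than $1/2$, and that $\Lambda$ can be asymptotic to $\mathbb Z$. The exponent $1/2$ is optimal. We also determine the corresponding thresholds in every dimension. The main step is a counterexample to spectral synthesis with finite moments of every order less than $d/2$.

## 1. Introduction

Write $e(y)=e^{2\pi \mathrm i y}$ and $\hat f(t)=\int f(x)e(-x\cdot t)\,dx$. Let $L^1_s$ be the space of functions on $\mathbb R^d$ with $\int(1+|x|)^s|f|<\infty$, and let $A_s$ be the space of their Fourier transforms.

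A *pseudomeasure* is a distribution $S=\hat u$ with $u\in L^\infty$, normed by $\|S\|_{PM}=\|u\|_\infty$. It is a *pseudofunction* if $u\in C_0$. Products are defined by $\hat f\hat u=\widehat{f*u}$.

Let $\Lambda\subset\mathbb R^d$ have bounded density, meaning that it has a bounded number of points in each unit cube. Put $\delta_\Lambda=\sum_{\lambda\in\Lambda}\delta_\lambda$. For $f\in L^1$, we say that $f+\Lambda$ is a *tiling at level $w$* if $f*\delta_\Lambda=w$ a.e.

### Known results

Kolountzakis and Lev [KL16] proved that tiling implies
$$\operatorname{supp}\hat\delta_\Lambda\setminus\{0\}\subset\{\hat f=0\}.\tag{1}$$
Lev [L] showed that no condition on $\{\hat f=0\}$ characterizes tiling. He found a small bounded perturbation $\Lambda$ of $\mathbb Z$ and positive $f,g\in L^1(\mathbb R)$ with the same Fourier zeros, such that $f+\Lambda$ is a tiling and $g+\Lambda$ is not. He noted that products give examples in $\mathbb R^d$, and that on $\mathbb R$ condition (1) is sufficient for rapidly decreasing $f$.

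To my knowledge this is the strongest previous result on the question; see also [KL21, §2.2]. It gives no decay beyond integrability, and it does not exclude a criterion in terms of $|\hat f|$.

Lev's proof rests on Malliavin's theorem [M] that spectral synthesis fails. Two classical refinements of that theorem are relevant.

* Closed ideals of $L^1$ need not be self-adjoint [R, Ch. 7].
* On the line, the Beurling–Pollard theorem [P] gives synthesis for functions in $A_0\cap\operatorname{Lip}(1/2)$, and hence in $A_{1/2}$. Kahane [K] proved that the Hölder exponent $1/2$ cannot be lowered.

Sharpness on the Hölder scale does not imply sharpness for moments. Indeed, $A_0\cap \operatorname{Lip}(1/2)$ is not contained in any $A_s$ with $s>0$, as sums of Rudin–Shapiro polynomials show.

### Results of this paper

**Theorem 1.** *Let $d\ge1$ and $0<\varepsilon<1/2$. There are a set $\Lambda=\{\lambda_n\}_{n\in\mathbb Z^d}$ and an everywhere positive function $f$ on $\mathbb R^d$ such that:*

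1. *$|\lambda_n-n|\le\varepsilon$ for all $n$, and $\lambda_n-n\to0$ as $|n|\to\infty$;*
2. *$f\in L^1_s$ for every $s<d/2$, and $\hat f$ has compact support;*
3. *$f+\Lambda$ is a tiling at level one, but for $g(x)=f(-x)$, $g+\Lambda$ is not a tiling at any level.*

*With the same $\Lambda$, there is also a real-valued example at level zero.*

Here $\hat g=\overline{\hat f}$, so $|\hat f|=|\hat g|$ everywhere. After multiplication by scalars, the case $d=1$ contains the main theorem of [L].

The exponent $d/2$ is optimal for $d\le3$.

**Theorem 2.** *Let $\Lambda\subset\mathbb R^d$ have bounded density, and let $f\in L^1_{d/2}$.*

*(a) If $d\le2$, then $f+\Lambda$ is a tiling if and only if (1) holds.*

*(b) If $d\le3$ and $f+\Lambda$ is a tiling, then so is $f(-\,\cdot)+\Lambda$.*

In all remaining cases, no moment condition suffices.

**Theorem 3.** *For $d\ge3$ there are an arbitrarily small bounded perturbation $\Lambda$ of $\mathbb Z^d$ and positive Schwartz functions $f,g$ with the same Fourier zeros, such that $f+\Lambda$ is a tiling and $g+\Lambda$ is not. For $d\ge4$ one can take $g(x)=f(-x)$.*

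The following table therefore lists exactly those $s\geq 0$ for which each statement holds for all $f\in L^1_s$ and all $\Lambda$ of bounded density.

| | $d=1$ | $d=2$ | $d=3$ | $d\ge4$ |
|---|---|---|---|---|
| The zeros of $\hat f$ determine whether $f+\Lambda$ tiles | $s\ge\frac12$ | $s\ge1$ | none | none |
| Reflecting $f$ preserves tiling | $s\ge\frac12$ | $s\ge1$ | $s\ge\frac32$ | none |

The main work is the proof of the following theorem.

**Theorem 4.** *For every $d\ge1$ there are a compactly supported $\phi\in\bigcap_{s<d/2}A_s$ and a compactly supported pseudofunction $S$ such that $\phi S=0$ and $\bar\phi S\ne0$.*

In particular, Pollard's moment condition on the line is sharp. The principal new results are Theorems 1 and 4 and the three-dimensional case of Theorem 2(b). Theorem 2(a) is the classical Beurling–Pollard argument. Theorem 3 transfers Schwartz's sphere example [S], and a complex variant of it, to tilings.

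### Method

Like Malliavin, we construct an object that behaves like $\delta'(F)$. At stage $j$ we have a function $F_j$, with frequencies up to about $N_j$, and signed measures of mass one on the level sets $\{F_j=0\}$ and $\{F_j=\varepsilon_j\}$. Their distance in $PM$ is $O(\varepsilon_j)$.

To reach $\varepsilon_j=N_j^{-d/2+o(1)}$, we keep the densities of these measures of size $N_j^{o(1)}$. Section 2 gives a finite construction that shrinks the spacing of the levels by a factor $B^m$, while increasing the densities by only $B^{O(\log m)}$. Section 3 iterates it, and Section 4 places it on a Cantor set using random labels. Section 5 passes to tilings by Kargaev's method [Kar], following [KL16] and [L]. Section 6 proves Theorem 2.

## 2. A finite construction

Fix an integer $m\ge2$. Put $k=m^3$, and let $p$ be the least integer with $2^p>k$. Let $B\ge1$ be an integer. In this section, constants in $O(\cdot)$ depend only on $m$.

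We consider finitely supported real measures on $(\mathbb Z^r)^k$, and call the $k$ factors *sites*. Write $\sigma\equiv\sigma'$ if summing out any one site gives the same result for both measures.

A tensor product of measures on $(\mathbb Z^r)^k$ and $(\mathbb Z^{r'})^k$ is regarded as a measure on $(\mathbb Z^{r+r'})^k$. Tensor products respect $\equiv$. For $a\in\mathbb Z^k$, put $\deg a=a_1+\dots+a_k$.

**Lemma 5.** *There are measures $\mu_0,\dots,\mu_m,R,R'$ on $\mathbb Z^k$ with the following properties.*

1. *Each $\mu_w$ is a probability measure on $\{\deg a=w\}$. The measures $R,R'$ are supported on $\{\deg a\in B\mathbb Z\}$.*
2. *$\sum_{w=0}^m(-1)^{m-w}\binom mw\mu_w\equiv B^{-m}R$ and $\mu_1\equiv R'$.*
3. *All these measures are supported in $\{|a|=O(B)\}$ and have point masses $O(B^{1-k})$.*

*Proof.* Identify a measure $\sigma$ with the Laurent polynomial $\sum_a\sigma(a)X^a$. Two polynomials are congruent exactly when they agree after setting any one $X_l$ equal to $1$. Thus congruences can be multiplied.

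Call a Laurent polynomial *tame* if its coefficients have $\ell^1$ norm $O(1)$ and its exponents are $O(B)$. Put
$$D_B(Y)=\frac{1+Y+\dots+Y^{B-1}}B,\qquad V_0=\prod_{l\ge2}D_B(X_1/X_l),\qquad V=\prod_{l\ne l'}D_B(X_l/X_{l'}).$$
The polynomial $V$ is tame, symmetric and homogeneous of degree zero, and it represents a probability measure. Its factor $V_0$ has all nonzero coefficients equal to $B^{1-k}$. Hence $V$ times any tame polynomial satisfies property 3.

*Step 1.* We have
$$(X_1-1)\prod_{l\ge2}\bigl(D_B(X_1/X_l)-D_B(X_1)\bigr)\equiv0 .$$
On expanding, every term except $(X_1-1)V_0$ contains the factor $(X_1-1)D_B(X_1)=(X_1^B-1)/B$. So $V(X_1-1)$ is congruent to $B^{-1}$ times a tame polynomial. Consequently
$$V^m(X_1-1)^m\equiv B^{-m}P_0\quad\text{with $P_0$ tame.}$$

*Step 2.* We claim that for every tame $P$ there is a tame $P^*\equiv V^{k-1}P$ whose monomials all have degree divisible by $B$.

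For an integer $w=O(B)$, let $c_1,\dots,c_k$ be the Newton divided differences of the values $X_l^{-w}$ at the nodes $X_l^B$. If $s_r$ interchanges $X_r$ and $X_{r+1}$, then
$$c_1=X_1^{-w},\qquad c_{r+1}=\frac{c_r-s_rc_r}{X_r^B-X_{r+1}^B}.$$
The rational function $c_r$ is homogeneous of degree $-w-(r-1)B$.

By induction, $G_r=V^{r-1}c_r$ is a tame Laurent polynomial. Indeed,
$$G_{r+1}=\frac{V}{X_{r+1}^{B-1}D_B(X_r/X_{r+1})}\cdot\frac{G_r-s_rG_r}{B(X_r-X_{r+1})},$$
and $(X^a-s_rX^a)/(X_r-X_{r+1})$ is a signed sum of $|a_r-a_{r+1}|=O(B)$ monomials.

Define
$$Q_w=\sum_{r=1}^kV^{k-1}c_r\prod_{l<r}(1-X_l^B).$$
This polynomial is tame, and its monomials have degree $-w$ modulo $B$. Newton's interpolation formula at the node $X_l^B$ shows that $Q_w=V^{k-1}$ when $X_l=1$. Thus $Q_w\equiv V^{k-1}$. If $P_{(w)}$ is the homogeneous part of $P$ of degree $w$, then $P^*=\sum_wP_{(w)}Q_w$ proves the claim.

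Finally, take $\mu_w=V^{m+k}X_1^w$, $R=VP_0^*$ and $R'=V(V^mX_1)^*$. ∎

In the next lemma, $u$ and $v$ are integers, and $\mathsf E$ denotes the uniform average.

**Lemma 6.** *There is an integer $H(m)\ge1$ with the following property. For every $H'\ge1$ there are an integer $L\ge2\,m!$ and a constant $C$, both independent of $B$, such that the following holds with*
$$\tau=\frac{m!}{LB^m}.$$
*There are a finite set $\mathcal A$ and real functions $z$ and $\rho^{u,v}$ on $\mathcal A^k$, for $|u|\le H'$ and $|v|\le H(m)$, satisfying:*

*(a) The function $z$ is a sum of at most $C$ terms $c\,y_1\cdots y_r$. Here $|c|\le C$, $r\le m$, and each $y_i$ is a function of one site with $|y_i|\le1$.*

*(b) $z=\tau u-v$ wherever $\rho^{u,v}\ne0$.*

*(c) The function $\rho^u=\sum_v\rho^{u,v}$ has mean one, and $\rho^u-\rho^0$ has mean zero in each site separately.*

*(d) The functions $\rho^{u,0}$ and $\tau^{-1}\rho^{u,v}$, $v\ne0$, are bounded by $CB^{2p}$. Their averages over the last site are bounded by $C$.*

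*(e) The numbers $M(u,v)=\tau^{-1}\mathsf E(\rho^{u,v}-\rho^{0,v})$ satisfy*
$$\sum_vM(u,v)\,v=u,\qquad\sum_{v\ne0}|M(u,v)-uM(1,v)|\le\tfrac12 .$$

*Proof. Two levels.* On $\mathbb Z^k\times\mathbb Z^k$ define
$$\Phi(a,a')=\prod_{w=0}^{m-1}(\deg a-w\deg a'),$$
$$\nu^1=\mu_m\otimes\mu_1,\qquad \nu^0=-\sum_{w<m}(-1)^{m-w}\tbinom mw\,\mu_w\otimes\mu_1+B^{-m}R\otimes R'.$$
Lemma 5 gives $\nu^0\equiv\nu^1$, so both have mass one. We have $\Phi=m!$ on the support of $\nu^1$, and $\Phi=0$ on the support of $\mu_w\otimes\mu_1$ for $w<m$. On the support of $R\otimes R'$, homogeneity shows that $\Phi/B^m$ is an integer of size $O(1)$.

*More levels.* Take $p$ copies of these variables and put $Z=\sum_{i<p}2^i\Phi(a^{(i)},a'^{(i)})$. For $0\le w\le k$, with binary digits $w_i$, set $\nu^{(w)}=\bigotimes_{i<p}\nu^{w_i}$. These measures are all congruent.

On the support of $\nu^{(w)}$ we have $Z=m!\,w+B^mv$, where $v$ is an integer bounded by some $H(m)$. Let $\nu^{w,v}$ be the part corresponding to a given $v$. Only terms containing $B^{-m}R\otimes R'$ contribute when $v\ne0$. So, with $\bar\mu=\sum_w\mu_w+|R|+|R'|$,
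$$|\nu^{w,0}|\le O(1)\,\bar\mu^{\otimes2p},\qquad|\nu^{w,v}|\le O(B^{-m})\,\bar\mu^{\otimes2p}\quad(v\ne0).\tag{2}$$

*All required levels.* Take $L>\max(H',2\,m!)$, and let $\ell$ be the coordinate sum on $\{0,\dots,L-1\}^k$. Let $\pi^{u,w}$ be $L^{1-k}$ times counting measure on $\{\ell=u+Lw\}$. Then $\pi^u=\sum_{w=0}^k\pi^{u,w}$ is the uniform probability measure on $\{\ell\in u+L\mathbb Z\}$. Summing out any site gives the uniform measure, so $\pi^u\equiv\pi^0$. Define
$$z=\tau\ell-B^{-m}Z,\qquad\sigma^{u,v}=\sum_{w=0}^k\pi^{u,w}\otimes\nu^{w,v}.$$
These measures live on $\mathcal A^k$, where
$$\mathcal A=\{0,\dots,L-1\}\times\bigl(\mathbb Z\cap[-C_0B,C_0B]\bigr)^{2p}$$
and $C_0$ depends only on $m$. Let $\rho^{u,v}$ be their densities with respect to the uniform probability measure.

Property (b) is immediate. Property (a) follows by expanding $B^{-m}Z$ in the coordinates divided by $B$. Property (c) follows from
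$$\sum_v\sigma^{u,v}=\sum_w\pi^{u,w}\otimes\nu^{(w)}\equiv\pi^u\otimes\nu^{(0)}\equiv\pi^0\otimes\nu^{(0)}.$$

The density of $\bar\mu$ is $O(B)$. Its average over the last site is $O(1)$, because $\deg a$ takes only $O(1)$ values on its support. The density of $\pi^{u,w}$ is at most $L$. Thus (2) gives (d).

Since $m<k$, every term of $z$ omits a site. By (b) and (c), the quantity
$$\mathsf E(z\rho^u)=\tau u-\sum_vv\,\mathsf E\rho^{u,v}$$
does not depend on $u$. This gives the first part of (e).

The mass of $\pi^{u,w}$ is the coefficient of $Y^{u+Lw}$ in $LD_L(Y)^k$. Its second differences in $u$ are at most $4L^{-2}$ in absolute value, since
$$(1-Y)^2LD_L^k=L^{-1}(1-Y^L)^2D_L^{k-2}.$$
By (2), for $v\ne0$ the second differences of $M(\cdot,v)$ are $O(\tau^{-1}L^{-2}B^{-m})=O(1/L)$. As $M(0,v)=0$, the second sum in (e) is $O(H'^2/L)$. Choose $L$ large, and then choose $C$. ∎

## 3. Iteration

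From now on, unspecified constants may depend on $d$ and on the parameter sequences below. They do not depend on $j$ or on the set $I$.

### Parameters

For each $m$, use Lemma 6 with $H'=\max(H(m),H(m+1))$. Enlarge its constant to a number $C(m)\ge\max(L,2H'+1)$.

Choose integers $m_j\to\infty$ with $m_1=2$ and $m_{j+1}-m_j\in\{0,1\}$. Write $k_j,p_j$ for the corresponding values of $k,p$. Let $m_j$ grow so slowly that, for some $j_0$ and all $j\ge j_0$,
$$C(m_j)\le j,\qquad m_j\le\log j,\qquad k_j<j/2,\qquad m_{j-k_j}\ge m_j-1 .$$
For $j>j_0$ put $J_j=\{j-k_j+1,\dots,j\}$. With $\Gamma_0=N_0=1$, define
$$\Gamma_j=\prod_{i\le j}(1+m_i^{-2}),\qquad n_j=\lceil e^{\Gamma_j-\Gamma_{j-1}}\rceil,\qquad N_j=\prod_{i\le j}(n_i+2).$$

The sequence $\Gamma_j$ is at most $2^j$ and grows faster than any power of $j$. Also $\log N_j=\Gamma_j+O(j)$ and $\log n_j=\Gamma_{j-1}/m_j^2+O(1)$. Finally, $\Gamma_j/\Gamma_{j-k_j}\ge(1+m_j^{-2})^{m_j^3}\to\infty$. It follows that
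$$j^3=o(\log n_j),\qquad N_{j-k_j}=N_j^{o(1)},\qquad\max_{j-k_j<i\le j+1}(n_i+2)^{m_j}=N_j^{o(1)}.\tag{3}$$

Set
$$\omega_i=e^{i^3}n_i^{-d/2+2dp_i/m_i},\qquad\Omega_j=\prod_{i\in J_j}\omega_i .$$
Since $p_i/m_i\to0$, we have $\omega_i=n_i^{-d/2+o(1)}$. Hence $\sum\omega_i<\infty$ and $\Omega_j=N_j^{-d/2+o(1)}$. We can therefore choose a nondecreasing sequence $a_j\ge0$ tending to $d/2$ such that $\Omega_jN_j^{a_j}\le e^{-j^3}$ for all large $j$.

At stage $j>j_0$, apply Lemma 6 with $m=m_j$ and $B=B_j=\lfloor n_j^{a_j/m_j}\rfloor$. Denote the resulting objects by $\tau_j,\mathcal A_j,z_j,\rho_j^{u,v},M_j$. Put $\varepsilon_{j_0}=1$ and $\varepsilon_j=\tau_j\varepsilon_{j-1}$. Then
$$\tau_j\le\tfrac12,\qquad2^{-m_j}n_j^{a_j}\le\tau_j^{-1}\le jn_j^{a_j}.$$
In particular $\varepsilon_j^{-1}\le j!\,N_j^{a_j}$, and
$$\varepsilon_j=N_j^{-d/2+o(1)},\qquad\sum_{j>j_0}\Omega_j/\varepsilon_j<\infty.\tag{4}$$

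### The level densities

The sites are now the positive integers. Stage $j>j_0$ has $k_j$ variables, each uniform on $\mathcal A_j$, attached in order to the sites of $J_j$. Stage $j_0$ has one variable $F_{j_0}$, attached to site $j_0$ and uniform on $U_{j_0}$, where
$$U_j=\{u\in\mathbb Z:|u|\le H(m_{j+1})\}.$$
Note that $|U_j|\le j$. All the variables are independent.

The *label* $\xi_i$ is the tuple of variables attached to site $i$. It takes finitely many values, because $k_j<j/2$. For a finite set $I$ of sites, let $\mathsf E_I$ be conditional expectation given $(\xi_i)_{i\in I}$. If $X$ and $Y$ depend on disjoint sets of variables, then $\mathsf E_I(XY)=\mathsf E_IX\cdot\mathsf E_IY$, even when those variables share sites.

For $u\in U_j$ define
$$T_{j_0}^u=|U_{j_0}|\,\mathbf 1_{\{F_{j_0}=u\}},\qquad T_j^u=\sum_{v\in U_{j-1}}T_{j-1}^v\rho_j^{u,v},\qquad F_j=F_{j-1}+\varepsilon_{j-1}z_j .$$
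By Lemma 6(b),(c), each $T_j^u$ has mean one and is supported on $\{F_j=\varepsilon_ju\}$. Put $S_j^u=(T_j^u-T_j^0)/\varepsilon_j$. Then
$$F_jT_j^0=0,\qquad F_jS_j^1=T_j^0+\varepsilon_jS_j^1,\tag{5}$$
and
$$S_j^u=\varepsilon_j^{-1}T_{j-1}^0(\rho_j^u-\rho_j^0)+\sum_{v\ne0}S_{j-1}^v\,\frac{\rho_j^{u,v}-\rho_j^{0,v}}{\tau_j}.\tag{6}$$

For a finite set $I$, write $i^*=\max(I\cup\{j_0\})$ and
$$b(I)=\prod_{i\in I,\ i>j_0}B_i^{2p_i},\qquad\varepsilon(I)=\min\bigl(\{1\}\cup\{\varepsilon_j:j>j_0,\ J_j\subset I\}\bigr).$$

**Lemma 7.** *For every finite $I$, both $\mathsf E_IT_j^0$ and $\mathsf E_IS_j^1$ converge uniformly as $j\to\infty$. For all $j\ge j_0$,*
$$|\mathsf E_IT_j^0|\le e^{C(i^*)^2}b(I),\qquad|\mathsf E_IS_j^1|\le e^{C(i^*)^2}b(I)/\varepsilon(I).$$

*Proof.* Let $\mathsf t_j=\max_u\|\mathsf E_IT_j^u\|_\infty$ and $\mathsf s_j=\max_u\|\mathsf E_IS_j^u\|_\infty$. Put $b_j=B_j^{2p_j}$ if $j\in I$, and $b_j=1$ otherwise. Since $j$ is the last site of $J_j$, Lemma 6(d) gives
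$$|\mathsf E_I\rho_j^{u,0}|\le jb_j,\qquad|\mathsf E_I\rho_j^{u,v}|\le j\tau_jb_j\quad(v\ne0).$$
By Lemma 6(c), $\mathsf E_I$ annihilates the first term of (6) unless $J_j\subset I$. Hence
$$\mathsf t_j\le j^2b_j\mathsf t_{j-1},\qquad\mathsf s_j\le2j^2b_j\bigl(\mathsf t_{j-1}/\varepsilon(I)+\mathsf s_{j-1}\bigr).$$
With $q=2i^*$, it follows that
$$\mathsf t_j+\varepsilon(I)\mathsf s_j\le e^{Cq^2}b(I)\qquad(j\le q).\tag{7}$$

For $j>q$, the window $J_j$ is disjoint from $I$. Fix the labels in $I$ and put
$$x_j(u)=\mathsf E_IS_j^u,\qquad c_j=x_j(1),\qquad y_j(u)=x_j(u)-uc_j.$$
Then (6) reads $x_j(u)=\sum_{v\ne0}M_j(u,v)x_{j-1}(v)$. By Lemma 6(e),
$$c_j-c_{j-1}=\sum_{v\ne0}M_j(1,v)y_{j-1}(v),\qquad\|y_j\|_\infty\le\tfrac12\|y_{j-1}\|_\infty .$$
We have $\sum_{v\ne0}|M_j(1,v)|\le2j^2$ and $\|y_q\|_\infty\le(q+1)\mathsf s_q$. So $c_j$ converges, $|c_j|\le Cq^3\mathsf s_q$, and $\mathsf s_j\le Cjq^3\mathsf s_q$.

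Finally, for $j>q$,
$$|\mathsf E_IT_j^0-\mathsf E_IT_{j-1}^0|=\varepsilon_{j-1}\Bigl|\sum_{v\ne0}(\mathsf E\rho_j^{0,v})x_{j-1}(v)\Bigr|\le j^2\varepsilon_j\mathsf s_{j-1}.$$
Since $\varepsilon_j\le2^{q-j}\varepsilon(I)$, these differences have sum at most $Cq^6\varepsilon(I)\mathsf s_q$. Together with (7), this proves the lemma. ∎

Now take two independent copies of the whole system, marked $'$ and $''$, on the same sites. From now on $\xi_i$ includes the variables of both copies. Put
$$\Theta_j=(T_j^0)'(T_j^0)'',\qquad\Sigma_j'=(S_j^1)'(T_j^0)'',\qquad\Sigma_j''=(T_j^0)'(S_j^1)''.$$
If $X_j$ is any one of these three sequences, then $\mathsf E_IX_j$ converges for each $I$, and
$$\|\mathsf E_IX_j\|_\infty\le e^{C(i^*)^2}b(I)^2/\varepsilon(I).\tag{8}$$

## 4. Proof of Theorem 4

Consider the Cantor set
$$\mathcal K=\Bigl\{t=\sum_{i\ge1}x_i/N_i:\ x_i\in\{1,\dots,n_i\}^d\Bigr\}.$$
The digits $x_i$ are determined by $t$. Let $\mathfrak m$ be the probability measure on $\mathcal K$ under which they are independent and uniform. Since $\sum1/n_i<\infty$, each grid cube of side $1/N_j$ has $\mathfrak m$-measure $O(N_j^{-d})$. So $\mathfrak m$ is absolutely continuous.

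For each site $i$ and each digit $x$, choose an independent copy $\xi_i(x)$ of $\xi_i$. Write $\mathbb E$ for expectation over these choices. A function $X$ of finitely many labels gives a random function on $\mathcal K$,
$$X^\sharp(t)=X(\xi_1(x_1),\xi_2(x_2),\dots).$$
By the Riemann–Lebesgue lemma, $X^\sharp\mathfrak m$ is a pseudofunction.

**Lemma 8.** *Summing over all finite sets $I$ of sites,*
$$\mathbb E\|X^\sharp\mathfrak m\|_{PM}\le\sum_Ie^{C(i^*)^2}\,\|\mathsf E_IX\|_\infty\prod_{i\in I}n_i^{-d/2}.$$

*Proof.* Use the Hoeffding decomposition
$$X=\sum_IX_I,\qquad X_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\mathsf E_{I'}X.$$
The function $X_I$ depends only on the labels in $I$ and has mean zero in each of them. Also $\|X_I\|_\infty\le2^{|I|}\|\mathsf E_IX\|_\infty$.

The term $I=\emptyset$ is trivial. For $I\ne\emptyset$ put $Q=\prod_{i\in I}n_i^d$. By independence of the digits, $\|X_I^\sharp\mathfrak m\|_{PM}\le\sup|P|$, where
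$$P(\theta)=\frac1Q\sum_{(x_i)_{i\in I}}X_I\bigl((\xi_i(x_i))_{i\in I}\bigr)\,e\Bigl(\sum_{i\in I}\theta_i\cdot x_i\Bigr).$$
We estimate this supremum by the Salem–Zygmund method.

For independent centered variables $Y_x$ and $r\ge2$, symmetrization and the Khintchine and Minkowski inequalities give
$$\Bigl\|\sum_xY_x\Bigr\|_r\le2\sqrt r\,\Bigl\|\Bigl(\sum_x|Y_x|^2\Bigr)^{1/2}\Bigr\|_r\le2\sqrt r\Bigl(\sum_x\|Y_x\|_r^2\Bigr)^{1/2}.$$
The same holds for variables that are conditionally independent and conditionally centered. Apply this to one site at a time, conditioning on the labels at the other sites. For each $\theta$ we obtain
$$\|P(\theta)\|_r\le(2\sqrt r)^{|I|}Q^{-1/2}\|X_I\|_\infty .$$

Take a grid with $8n_i$ equally spaced points in each coordinate of $\theta_i\in(\mathbb R/\mathbb Z)^d$. By Bernstein's inequality in each coordinate, $\sup|P|$ is at most $2^{d|I|}$ times the maximum over this grid. The grid has $8^{d|I|}Q$ points. Choosing $r=\log(8^{d|I|}Q)$ gives
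$$\mathbb E\sup|P|\le3\cdot2^{d|I|}(2\sqrt r)^{|I|}Q^{-1/2}\|X_I\|_\infty .$$
Since $|I|\le i^*$ and $r=O(2^{i^*})$, the lemma follows. ∎

### The pseudofunctions

We have $B_i^{4p_i}\le n_i^{2dp_i/m_i}$. By (4), for any constant $C$,
$$\sum_Ie^{C(i^*)^2}\frac{b(I)^2}{\varepsilon(I)}\prod_{i\in I}n_i^{-d/2}\le C'\sum_I\frac{\prod_{i\in I}\omega_i}{\varepsilon(I)}\le C'\Bigl(1+\sum_{j>j_0}\frac{\Omega_j}{\varepsilon_j}\Bigr)\prod_i(1+\omega_i)<\infty .$$
Apply Lemma 8 to $X_j-X_l$, and use (8) and dominated convergence over $I$. This gives
$$\mathbb E\|(X_j-X_l)^\sharp\mathfrak m\|_{PM}\to0\qquad(j,l\to\infty).$$

Thus $\Theta_j^\sharp\mathfrak m$, $(\Sigma_j')^\sharp\mathfrak m$ and $(\Sigma_j'')^\sharp\mathfrak m$ converge in mean in $PM$, and almost surely along a subsequence. Their limits $\Theta,\Sigma',\Sigma''$ are pseudofunctions supported on $\mathcal K$.

Since $\mathbb E\int\Theta_j^\sharp\,d\mathfrak m=1$ for every $j$, we have $\mathbb E\langle\Theta,1\rangle=1$. Fix a realization for which the subsequences converge and $\Theta\ne0$.

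### The function

For a $\mathbb Z^d$-periodic function $G$, put $\|G\|_{(s)}=\sum_{l\in\mathbb Z^d}(1+|l|)^s|\hat G(l)|$. Fix a real $\chi\in C_c^\infty(\{|t|<1\})$ of integral one, and put $\chi_\eta=\eta^{-d}\chi(\cdot/\eta)$.

Let $y$ be a real function of the digit $x_i$, with $|y|\le1$. Let $Y_0$ be the periodic step function equal to $y(x)$ on the cube $(x+[0,1)^d)/(n_i+2)$ for each digit $x$, and to zero on the remaining cubes.

For $t\in\mathcal K$, the point $N_{i-1}t$ lies, modulo $\mathbb Z^d$, in the cube indexed by $x_i$. Its distance from the boundary of that cube is at least $\eta=((n_i+2)(n_{i+1}+2))^{-1}$. Therefore $Y=Y_0*\chi_\eta$ satisfies
$$Y(N_{i-1}t)=y(x_i)\quad(t\in\mathcal K),\qquad\|Y\|_{(s)}\le\sum_l(1+|l|)^s|\hat\chi(\eta l)|\le C_s\eta^{-d-s}.$$

For indices $i_1,\dots,i_r\le j$ we also have
$$\Bigl\|\prod_{\nu}Y_\nu(N_{i_\nu-1}\,\cdot)\Bigr\|_{(s)}\le N_j^s\prod_\nu\|Y_\nu\|_{(s)},$$
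because $1+N_j\sum|l_\nu|\le N_j\prod(1+|l_\nu|)$. By Lemma 6(a) and (3), $z_j^\sharp$ therefore extends to a real smooth periodic function with
$$\|z_j^\sharp\|_{(s)}\le N_j^{s+o(1)}\qquad\text{for every fixed }s\ge0.$$
The function $F_{j_0}^\sharp$ has a smooth extension in the same way.

By (3) and (4), $\varepsilon_{j-1}=N_j^{-d/2+o(1)}$. So the extensions of $F_j^\sharp$ converge in $\|\cdot\|_{(s)}$ for every $s<d/2$. Multiply them by a real smooth cutoff equal to one near $\mathcal K$. The two copies of the system then give real, compactly supported limits $F',F''\in\bigcap_{s<d/2}A_s$.

Multiplication $A_0\times PM\to PM$ is continuous. Passing to the limit in (5) gives
$$F'\Sigma'=F''\Sigma''=\Theta,\qquad F'\Sigma''=F''\Sigma'=0 .$$
Take $\phi=F'+\mathrm iF''$ and $S=\Sigma'+\mathrm i\Sigma''$. Then $\phi S=0$ and $\bar\phi S=2\Theta\ne0$. ∎

## 5. Construction of the tilings

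Let $\mathcal Q=(-\frac14,\frac14)^d$, and let $\mathbf e_1$ be the first basis vector. The next lemma is a version of the perturbation theorem in [L, §4] that keeps track of decay.

**Lemma 9.** *Let $u$ be a real bounded function such that $\hat u$ has compact support in $\mathcal Q\setminus\{t_1=0\}$. For all small $r>0$ there is a real sequence $\alpha$, with $\|\alpha\|_\infty=O(r)$, such that $\Lambda=\{n+\alpha_n\mathbf e_1\}_{n\in\mathbb Z^d}$ satisfies*
$$\hat\delta_\Lambda=\delta_0+r\hat u\quad\text{in }\mathcal Q.$$
*If $u\in C_0$, then $\alpha\in c_0$.*

*Proof.* For a bounded sequence $\beta$ write $\hat\beta=\sum_n\beta_ne(-n\cdot t)$. Convolving $u$ with a suitable real Schwartz function gives a real bounded $v$ with $\hat v=\hat u/(-2\pi\mathrm it_1)$. Let $\beta=v|_{\mathbb Z^d}$. By Poisson summation, $\hat\beta=\hat v$ in $\mathcal Q$. If $u\in C_0$, then $\beta\in c_0$.

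Choose a real rapidly decreasing sequence $\kappa$ with $\hat\kappa=-2\pi\mathrm it_1$ on $\mathcal Q$. Consider the map
$$\alpha\mapsto r\beta-\sum_{q\ge2}\frac{\kappa^{*(q-1)}*\alpha^q}{q!},$$
where $\alpha^q$ is the pointwise power. For small $r$, this is a contraction of the ball of radius $2r\|\beta\|_\infty$ in real $\ell^\infty$. It preserves $c_0$ when $\beta\in c_0$.

Let $\alpha$ be the fixed point. Expanding $e(-\alpha_nt_1)$ gives, in $\mathcal Q$,
$$\hat\delta_\Lambda=\delta_0+\sum_{q\ge1}\frac{(-2\pi\mathrm it_1)^q}{q!}\widehat{\alpha^q}=\delta_0-2\pi\mathrm it_1\,r\hat\beta=\delta_0+r\hat u .$$
The rearrangement is justified because, against a test function $\zeta\in C_c^\infty(\mathcal Q)$, the double series is dominated by $e^{\|\kappa\|_1\|\alpha\|_\infty}\sum_n|\hat\zeta(n)|$. ∎

### Proof of Theorems 1 and 3

Suppose that $S$ is a pseudomeasure and $\phi_1,\phi_2\in A_0$, all compactly supported, with
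$$\phi_1S=0,\qquad\phi_2S\ne0,\qquad\{\phi_1=0\}=\{\phi_2=0\}.\tag{9}$$
After a dilation and a translation, all three are supported in a closed ball $D\subset\mathcal Q\cap\{t_1>1/8\}$.

Let $u,h_1,h_2$ be twice the real parts of the inverse Fourier transforms of $S,\phi_1,\phi_2$. Since $D$ and $-D$ are disjoint, $h_1*u=0$, while $h_2*u$ is not constant. Apply Lemma 9 to $u$ to obtain $\Lambda$.

Choose a real even Schwartz function $\psi$ with $\hat\psi\in C_c^\infty(\mathcal Q)$ equal to one near $D\cup(-D)\cup\{|t|\le1/8\}$. Then $\psi*\delta_\Lambda=1+ru$.

There is a positive even Schwartz function $G\ge|\psi|$ with spectrum in $\{|t|\le1/8\}$. To construct it, take an even Schwartz function $G_0\ge0$ with spectrum in that ball and $\int_{|y|\le1}G_0=1$. Then convolve $G_0$ with $x\mapsto\sup_{|y|\le1}|\psi(x+y)|$.

Define
$$h_0=2(|h_1|+|h_2|)*G,\qquad f=h_0+h_1,\qquad g=h_0+h_2 .$$
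For $i=1,2$ we have $|h_i|=|h_i*\psi|\le h_0/2$, so $f$ and $g$ are positive. Their Fourier transforms have compact support and the same zeros. Since $h_0*u=0$,
$$f*\delta_\Lambda=f*(1+ru)=\int h_0,\qquad g*\delta_\Lambda=\int h_0+r\,h_2*u .$$
So $f+\Lambda$ is a tiling and $g+\Lambda$ is not. Dividing by $\int h_0$ gives level one. The pair $h_1,h_2$ gives an example at level zero.

If both $\phi_i$ belong to $A_s$, then $f,g\in L^1_s$. If both are smooth, then $f,g$ are Schwartz functions. If $\phi_2=\overline{\phi_1}$, then $h_2(x)=h_1(-x)$ and $h_0$ is even, so $g(x)=f(-x)$. Theorem 1 now follows from Theorem 4.

For Theorem 3 it remains to give smooth examples of (9). Below, $\zeta$ is a real smooth cutoff equal to one near $\operatorname{supp}S$.

*The case $d=3$.* Let $\sigma$ be surface measure on the unit sphere. Since $\hat\sigma(x)=O(|x|^{-1})$, the distribution $S=\partial_1\sigma$ is a pseudomeasure. Take $\phi_1=(|t|^2-1)^2\zeta$ and $\phi_2=(|t|^2-1)\zeta$. Then $\phi_1S=0$ and $\phi_2S=-2t_1\sigma\ne0$.

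*The case $d=4$.* Use coordinates $(z,w)\in\mathbb C^2$. Let $\sigma$ be the image of a smooth compactly supported probability density on $\mathbb C$ under $z\mapsto(z,z^2)$. The phase in $\hat\sigma(a,b)$ is $\operatorname{Re}(\bar az+\bar bz^2)$, whose Hessian determinant is $-4|b|^2$. Fresnel's formula gives $|\hat\sigma(a,b)|\le C/|b|$. Hence $S=\partial_{\bar w}\sigma$ is a pseudomeasure. For $\phi_1=(w-z^2)\zeta$ and $\phi_2=\overline{\phi_1}$, we have $\phi_1S=0$ and $\phi_2S=-\sigma\neq 0$.

*The case $d>4$.* Tensor the four-dimensional $S,\phi_1,\phi_2$ with a nonzero real bump function. ∎

## 6. Proof of Theorem 2

Put $f_y=f(\cdot+y)-f$. Let $\psi$ range over real Schwartz functions with compact spectrum, and put $u=\psi*\delta_\Lambda$, a real bounded function. By an approximate identity argument, $f+\Lambda$ is a tiling exactly when $f_y*u=0$ for all $y$ and $\psi$.

Fix $y$ and $\psi$, and write
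$$h=f_y,\qquad\phi=\hat h\in A_{d/2},\qquad S=\hat u,\qquad E=\operatorname{supp}S.$$
Let $E_\eta$ be the closed $\eta$-neighborhood of the compact set $E$. By Wiener's local inversion lemma, $\phi S=0$ implies that $\phi=0$ on $E$. This gives the necessity of (1).

For $\omega\in C_c^\infty(\{|v|<1\})$ and $0<\eta\le1$, put $S_\omega=S*\omega_\eta$, where $\omega_\eta=\eta^{-d}\omega(\cdot/\eta)$. This function is supported in $E_\eta$, and Plancherel's theorem gives
$$\|S_\omega\|_2\le\|u\|_\infty\,\eta^{-d/2}\|\omega\|_2 .\tag{10}$$
Let $\chi$ be the mollifier from Section 4.

**The case $d\le2$.** If (1) holds, then $\phi$ vanishes on $E$. It is also Hölder continuous of order $d/2$. By (10),
$$\|\phi S_\chi\|_1\le C|E_\eta\setminus E|^{1/2}\to0\qquad(\eta\to0).$$
By dominated convergence on the $x$ side, $\phi S_\chi\to\phi S$ as distributions. Hence $\phi S=0$, which proves (a). Since $\operatorname{supp}\hat\delta_\Lambda$ is symmetric, (b) follows for $d\le2$.

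**The case $d=3$.** It suffices to show that $\phi S=0$ implies $\bar\phi S=0$. Indeed, since $u$ is real, the latter identity says that $f_y(-\,\cdot)*u=0$.

We have
$$(\phi S)*\chi_\eta(t)=\int h(x)e(-x\cdot t)\,S_{e(\eta x\cdot v)\chi(v)}(t)\,dx .$$
Replace $e(\eta x\cdot v)$ by $1+2\pi\mathrm i\eta x\cdot v$. By (10), the resulting error has $L^2$ norm at most
$$C\eta^{-3/2}\int|h(x)|\min(\eta|x|,\eta^2|x|^2)\,dx .$$
This tends to zero by dominated convergence, since $h\in L^1_{3/2}$. Therefore
$$(\phi S)*\chi_\eta=\phi S_\chi-\eta\nabla\phi\cdot S_{v\chi}+o_{L^2}(1).\tag{11}$$
The same formula holds with $\bar\phi$ in place of $\phi$. Dominated convergence also shows that $\nabla\phi$ has modulus of continuity $o(\eta^{1/2})$.

Let $\theta(t)$ be the smaller singular value of the real $2\times3$ matrix $D\phi(t)$. Then
$$\min_{|c|=1}|\nabla\bar\phi(t)-c\nabla\phi(t)|=2\min_{|c|=1}|\nabla\operatorname{Im}(c\phi)(t)|=2\theta(t).$$
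For $t\in E_\eta$, choose $c$ attaining the first minimum. The function $\bar\phi-c\phi$ vanishes on $E$, so its value at $t$ has modulus at most $2\eta\theta(t)+o(\eta^{3/2})$, uniformly in $t$.

At the point $t$, subtract $c$ times (11), whose left side is zero, from the corresponding formula for $\bar\phi$. Integrating the resulting pointwise bound over $E_\eta$ and using (10), we obtain
$$\|(\bar\phi S)*\chi_\eta\|_1\le o(1)+C\Bigl(\eta^{-1}\int_{E_\eta}\theta^2\Bigr)^{1/2}.\tag{12}$$

For $0<a\le\max_{E_1}\theta$, put $W_a=\{t\in E_1:a\le\theta(t)<2a\}$. We claim that
$$|E_\eta\cap W_a|\le C\eta^2a^{-4}.\tag{13}$$
Set $r=c_0a^2$, with $c_0$ so small that $\|D\phi(t)-D\phi(t_0)\|\le a/2$ whenever $|t-t_0|\le2r$. If $\eta>r$, then (13) is trivial. Otherwise cover $W_a$ by $O(r^{-3})$ balls $B(t_0,r)$ with $t_0\in W_a$.

For two zeros $t,t'$ of $\phi$ in $B(t_0,2r)$, we have $|D\phi(t_0)(t-t')|\le\frac a2|t-t'|$. So the component of $t-t'$ orthogonal to the line $\ker D\phi(t_0)$ has length at most $\frac12|t-t'|$. These zeros therefore lie on a uniformly Lipschitz graph over that line. It follows that $|E_\eta\cap B(t_0,r)|\le Cr\eta^2$. Summing over the balls proves (13).

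Fix $K>0$ and apply (13) with $a=2^iK\sqrt\eta$, $i\ge0$. This gives
$$\eta^{-1}\int_{E_\eta}\theta^2\le K^2\,\bigl|\{t\in E_1:0<\theta(t)<K\sqrt\eta\}\bigr|+CK^{-2}.$$
Let $\eta\to0$ and then $K\to\infty$. The right side of (12) tends to zero, so $\bar\phi S=0$. ∎
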